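\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\alphaset}{\mathfrak A}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\step}[1]{\noindent\underline{\em #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=8pt

\title[A short proof of blowup for the GP hierarchy]
{A short proof of energy conservation and blowup for focusing Gross-Pitaevskii hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

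\begin{abstract}
Chen, Pavlovi\'c and Tzirakis showed that the cubic and quintic Gross-Pitaevskii (GP) hierarchies conserve the energy per particle, and that negative energy forces blowup in the focusing $L^2$-critical and $L^2$-supercritical cases. We derive both results from one identity, which we prove by averaging the hierarchy over translations and applying Taylor's formula. The argument is the same for both hierarchies and needs no cutoff of the weight $|x|^2$. The proof of blowup uses neither conservation of energy nor a second time derivative.
\end{abstract}

\maketitle

\section{Introduction}

The rigorous theory of interacting Bose gases has a static part, centered on Bose-Einstein condensation \cite{lise}, and a dynamical part, centered on the derivation of the nonlinear Schr\"odinger equation (NLS). In the derivation of Erd\H{o}s, Schlein and Yau \cite{esy}, the limit of infinitely many particles leads to the Gross-Pitaevskii (GP) hierarchy, a linear system whose factorized solutions are governed by the NLS. Klainerman and Machedon \cite{klma} proved uniqueness for this system under a space-time bound, and Chen and Pavlovi\'c \cite{chpa} developed the corresponding local theory.

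By Glassey's theorem \cite{gl}, solutions of the focusing $L^2$-critical or $L^2$-supercritical NLS with finite variance and negative energy cannot be global. Chen, Pavlovi\'c and Tzirakis \cite{cpt} found the conserved energy of the GP hierarchy and extended this theorem to non-factorized solutions. Our purpose is to give a simpler proof of their two results. We first describe the two existing approaches.

\noindent{\em (i) }\step{The virial computation.}
The proof in \cite{cpt} differentiates three quantities in time: the energy, the density and the Morawetz action. The last step is a long calculation in Fourier variables, done separately for cubic and quintic interactions. Combining the three results shows that the variance is concave. Later work on non-admissible solutions \cite{chheli} and on the Hartree hierarchy \cite{bu} also proceeds through virial identities.

\noindent{\em (ii) }\step{Reduction to the NLS.}
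Chen, Hainzl, Pavlovi\'c and Seiringer \cite{chps1,chps2} used the quantum de Finetti theorem to write solutions of the cubic hierarchy on $\R^3$ as mixtures of NLS solutions, and applied this to blowup. See \cite{amliro} for a general form of the correspondence. Along this route, conservation of energy, persistence of finite variance and the virial identity are imported from the theory of the NLS, where they have to be proved.

Our proof imports none of these three facts, and contains the case of the NLS. It has two ingredients.
\begin{itemize}
\item[{\em (1)}]
We average the hierarchy over translations against a plane wave. Its first equation becomes a transport equation, and a second order Taylor expansion of the source gives a single identity, Proposition \ref{prop-main}. One choice of its parameters is conservation of energy. Another is Glassey's bound on the variance, in integrated form and including the finiteness of the variance.
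\item[{\em (2)}]
We show by a dimension count that the typical energy per particle $\Av_{H^1}$, in terms of which blowup is defined, dominates the kinetic energy (Lemma \ref{lem-trace}).
\end{itemize}

For the NLS, the identity in {\em (1)} is the pseudoconformal law of Ginibre and Velo \cite{give} with a shifted origin of time, and its relation to the virial identity is classical \cite[Ch.~7]{ca}. Pseudoconformal invariance of the $L^2$-critical hierarchies was shown in \cite{chpa}. Building on \cite{oz}, Machihara, Miyazaki and Ozawa \cite{mamioz} obtained the conservation laws of the NLS from a different single identity, which concerns inner products of wave functions. The average of the one-particle marginal used below is Moyal's characteristic function \cite{mo}. The dimension count in {\em (2)} is a familiar device in quantum information theory, see for instance \cite{chkore}.

\subsection*{Organization of the paper}
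Section \ref{sec-def} fixes the setting and Section \ref{sec-results} states the theorems. They are proved in Sections \ref{sec-energy} and \ref{sec-blowup}. The Appendix deals with two points which \cite{cpt} takes for granted or from the local theory: the regularity needed for the calculation, and the blowup alternative. The de Finetti theorem and the uniqueness theorem of \cite{klma,chpa} are used only there.

\section{The model and preliminaries}
\label{sec-def}

Let $d\geq1$, $p\in\{2,4\}$, $\mu=\pm1$, and put
$$ m:=1+\frac p2 . $$
We consider sequences $\Gamma=(\gamma^{(k)})_{k\in\N}$ of nonnegative operators of trace one on $L^2(\R^{dk})$, with kernels $\gamma^{(k)}(\ux_k;\ux_k')$ that are symmetric in $\ux_k=(x_1,\dots,x_k)$ and, separately, in $\ux_k'$. Such a sequence is {\em admissible} if $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$ for all $k$.\footnote{For $p=4$, \cite{cpt} records only the relation between $\gamma^{(k)}$ and $\gamma^{(k+2)}$, but the formula $E_k=kE_1$ for even $k$ requires the usual form given here. Under the weaker relation the odd and even marginals evolve independently. Each family is completed to an admissible sequence by partial traces, and Theorem \ref{thm-blowup} applies to the odd one.}

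With $S^{(k,\alpha)}=\prod_{j=1}^k\langle\nabla_{x_j}\rangle^\alpha\langle\nabla_{x_j'}\rangle^\alpha$, let $\|\gamma^{(k)}\|_{H^\alpha}$ be the Hilbert-Schmidt norm of $S^{(k,\alpha)}\gamma^{(k)}$. The space $\cH^\alpha_\xi$ has the norm $\sum_k\xi^k\|\gamma^{(k)}\|_{H^\alpha}$. The reciprocal of the radius of convergence of this series,
$$
\Av_{H^\alpha}(\Gamma)=\limsup_{k\to\infty}\|\gamma^{(k)}\|_{H^\alpha}^{1/k},
$$
is the typical $H^\alpha$-energy per particle.

The $p$-GP hierarchy, which is focusing for $\mu=-1$, reads
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}=-\sum_{j=1}^k(\Delta_{x_j}-\Delta_{x_j'})\gamma^{(k)}+\mu B\gamma^{(k+\frac p2)},
\qquad B=\sum_{j=1}^k(B_j^1-B_j^2).
\end{equation}
Here
$$
(B_j^1\gamma^{(k+\frac p2)})(\ux_k;\ux_k')=\gamma^{(k+\frac p2)}(\ux_k,x_j,\dots,x_j;\ux_k',x_j,\dots,x_j),
$$
and $B_j^2$ inserts $x_j'$ in place of $x_j$. For discontinuous kernels these restrictions are understood as distributional limits after mollification.

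An {\em $H^\alpha$-solution} on $I=[0,T^*)$ is a family of admissible sequences $\Gamma(t)$ such that $\Av_{H^\alpha}(\Gamma(t))$ is locally bounded and \eqref{GP}, integrated from $0$ to any $t\in I$, holds in the sense of distributions. We always take $\alpha\geq1$. The boundedness condition holds if $\Gamma(t)\in\cH_\xi^\alpha$ for all $t$, and we assume no space-time bound. A solution is {\em maximal} if it has no extension to a longer interval.

Next we introduce the averages. Let $\uy\in\R^{2dk}$ list all $2k$ arguments of a kernel, and let $\uy+x$ be obtained by adding $x\in\R^d$ to each of them. We write $\gamma^{(k)}\in\cC$ if $\uy\mapsto\gamma^{(k)}(\uy+\cdot\,)$ is a bounded continuous map into $L^1(\R^d)$, and give $\cC$ the supremum norm. For example, $\|\gamma^{(1)}\|_{\cC}\leq1$ by the spectral theorem and the Cauchy-Schwarz inequality. For $\gamma^{(k)}\in\cC$ and $\eta\in\R^d$ we set
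\begin{equation}\label{average}
h_\eta^{(k)}(\uy):=\int dx\,e^{i\eta\cdot x}\,\gamma^{(k)}(\uy+x).
\end{equation}
This is a continuous function, and
\begin{equation}\label{shift}
h_\eta^{(k)}(\uy+z)=e^{-i\eta\cdot z}\,h_\eta^{(k)}(\uy),\qquad z\in\R^d .
\end{equation}

\begin{definition}\label{def-regular}
An $H^\alpha$-solution is regular if the following hold.
\begin{itemize}
\item[(R1)] $\gamma^{(m)}(t)\in\cC$ for every $t$, and $\gamma^{(m)},\gamma^{(p+1)}\in L^1_{\rm loc}(I;\cC)$.
\item[(R2)] For almost every $t$, the $\uy$-derivatives of $h^{(m)}_\eta(t,\uy)$ of order at most two are continuous in $(\eta,\uy)$. For $|\eta|\leq1$ they are bounded by a locally integrable function of $t$.
\end{itemize}
\end{definition}

Regularity is automatic throughout the range of the local theory of \cite{chpa}, which is
$$
\alphaset(d,p)=
\begin{cases}
(\frac12,\infty) & d=1,\\
(\frac d2-\frac1{2(p-1)},\infty) & d\geq2,\ (d,p)\neq(3,2),\\
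[1,\infty) & (d,p)=(3,2).
\end{cases}
$$
We use that theory in the following form, proved in the Appendix.

\begin{proposition}\label{prop-local}
Let $\alpha\in\alphaset(d,p)$, $\alpha\geq1$. Then every $H^\alpha$-solution is regular. Every admissible $\Gamma_0\in\cH_\xi^\alpha$ is the initial value of a unique maximal $H^\alpha$-solution, and if $T^*<\infty$ for this solution, then $\Av_{H^\alpha}(\Gamma(t))\to\infty$ as $t\nearrow T^*$.
\end{proposition}

\section{Statement of the results}
\label{sec-results}

We now state the two theorems of \cite{cpt}. In both, $\Gamma(t)$ is an $H^\alpha$-solution on $[0,T^*)$ with $\alpha\geq1$, in any dimension. If $\alpha\notin\alphaset(d,p)$, we assume that it is regular.

\begin{theorem}\label{thm-energy}
Let $\mu=\pm1$, $0<\xi<1$, and
$$
E_k(\Gamma):=\sum_{j=1}^k\Big[\frac12\Tr(-\Delta_{x_j}\gamma^{(k)})+\frac{\mu}{p+2}\Tr(B_j^1\gamma^{(k+\frac p2)})\Big].
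$$
Then $E_k(\Gamma(t))=kE_1(\Gamma(0))$ for all $k$ and $t$. In particular,
$$
\En_\xi(\Gamma(t)):=\sum_{k\geq1}\xi^kE_k(\Gamma(t))=\Big(\sum_{k\geq1}k\xi^k\Big)E_1(\Gamma(t))
$$
is conserved.
\end{theorem}

\begin{theorem}\label{thm-blowup}
Let $\mu=-1$ and $p\geq\frac4d$. Put $V(t):=\Tr(|x|^2\gamma^{(1)}(t))$, and assume that $V(0)<\infty$ and $E_1(\Gamma(0))<0$.
\begin{itemize}
\item[(a)] We have $T^*<\infty$. More precisely, there is $b\in\R$, depending only on $\gamma^{(1)}(0)$, such that for $0\leq t<T^*$
\begin{equation}\label{glassey}
0<\frac{d^2}{4\,\Av_{H^1}(\Gamma(t))}\leq V(t)\leq V(0)+bt+8E_1(\Gamma(0))\,t^2 .
\end{equation}
\item[(b)] If $\alpha\in\alphaset(d,p)$ and the solution is maximal, then $\Av_{H^\alpha}(\Gamma(t))\to\infty$ as $t\nearrow T^*$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements make explicit two conventions of \cite{cpt}.

First, the conclusion $\Av_{H^1}\to\infty$ rests there on the blowup alternative of the local theory. That theory covers $H^1$ when $d\leq2$ or $(d,p)=(3,2)$, and in all these cases the conclusion is (b) with $\alpha=1$. In the remaining cases, the argument of \cite{cpt} presumes that the solution persists until $V(t)\to0$, and then $\Av_{H^1}\to\infty$ follows from (a). If such a solution ends earlier, divergence of $\Av_{H^1}$ is proved neither there nor here.

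Second, \cite{cpt} has no solution theory for $\alpha\notin\alphaset(d,p)$, and its calculation presumes four derivatives of $\gamma^{(1)}$ and two of $\gamma^{(m)}$. Definition \ref{def-regular} takes the place of this. Without any such hypothesis, Theorem \ref{thm-energy} would include conservation of energy for weak solutions of the energy-supercritical NLS, which is recorded as open in \cite{mamioz}.
\end{remark}

The idea of the proof is easily described for a solution $\phi$ of the focusing NLS. Fix a time $T$ in its interval of existence, and consider
$$
\|(x-2i(T-t)\nabla)\phi(t)\|_{L^2}^2-\frac{8(T-t)^2}{p+2}\|\phi(t)\|_{L^{p+2}}^{p+2}.
$$
The first term is the variance that would be reached at time $T$ if the interaction were switched off at time $t$. For $p\geq\frac4d$, the whole expression is nonincreasing on $[0,T]$. At $t=T$ it is the true variance, and at $t=0$ it is a quadratic polynomial in $T$ whose leading coefficient is eight times the initial energy. Thus $T$ cannot be large if that energy is negative.

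\section{The pseudoconformal law and conservation of energy}
\label{sec-energy}

Throughout this section $\Gamma(t)$ is a regular solution. We write
$$
K(t):=\Tr(-\Delta\gamma^{(1)}(t)),\qquad P(t):=\Tr(B_1^1\gamma^{(m)}(t))=h_0^{(m)}(t,0),
$$
so that $8E_1=4K+\frac{4\mu}{m}P$. The continuous kernel $h_0^{(m)}$ is an integral of translates of $\gamma^{(m)}$. Hence it is positive semidefinite, and $P\geq0$.

\begin{proposition}\label{prop-main}
Let $a,c\in\R$, $s(t):=a-ct$, $J(t):=cx-2is(t)\nabla$, and
$$
Q(t):=\Tr\big(|J(t)|^2\gamma^{(1)}(t)\big)+\frac{4\mu}{m}s(t)^2P(t)\ \in\ (-\infty,\infty].
$$
Then, for all $t\in I$,
\begin{equation}\label{main}
Q(t)=Q(0)+\frac{2\mu c}{m}\,(dp-4)\int_0^t d\tau\,s(\tau)P(\tau).
\end{equation}
\end{proposition}

\begin{proof}
The hierarchy is linear and translation invariant. By (R1) and Fubini's theorem, the averages $h_\eta^{(k)}$ therefore satisfy the equations \eqref{GP} with $k=1$ and $k=m$. Let
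$$
g_\eta(y;y'):=h_\eta^{(m)}(y,0,\dots,0;y',0,\dots,0).
$$
We differentiate \eqref{shift} in $z$ at the origin, and we evaluate the equation $k=m$ at $\eta=0$, $\uy=0$, where $B_j^1$ and $B_j^2$ cancel. By the symmetry of $\gamma^{(m)}$ and (R2), we find that $P$ is locally absolutely continuous and that, for almost every $t$,
\begin{equation}\label{two}
(\nabla_y+\nabla_{y'})g_\eta(0;0)=-\frac{i\eta}{m}\,g_\eta(0;0),
\qquad
(\Delta_y-\Delta_{y'})g_0(0;0)=-\frac im\,P'.
\end{equation}

\step{The transport equation.}
By \eqref{shift}, the operator $i(\Delta_y-\Delta_{y'})$ acts on $h_\eta^{(1)}$ as $\eta\cdot(\nabla_y-\nabla_{y'})$. The equation $k=1$ is thus
$$
\partial_th_\eta^{(1)}=\eta\cdot(\nabla_y-\nabla_{y'})h_\eta^{(1)}-i\mu Bh_\eta^{(m)} .
$$
Given $\varepsilon>0$ and a coordinate vector $e_j$ of $\R^d$, we choose
$$
\eta=\varepsilon c\,e_j,\qquad z=\varepsilon s(t)\,e_j .
$$
Then $(e^{i\varepsilon J_j}\phi)(x)=e^{i\eta\cdot(x+z)}\phi(x+2z)$, so that
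$$
\chi_j(t):=\Tr\big(e^{i\varepsilon J_j(t)}\gamma^{(1)}(t)\big)=h_\eta^{(1)}(t,z;-z).
$$
Since $\partial_tz=-\eta$, the curve $(z;-z)$ is a characteristic of the transport equation. The solution and the source are continuous in $(y,y')$, so we may integrate along this curve:
\begin{equation}\label{transport}
\chi_j(t)=\chi_j(0)-i\mu\int_0^t d\tau\,\beta_j(\tau),\qquad \beta_j:=(Bh_\eta^{(m)})(z;-z).
\end{equation}

\step{The source term.}
In $B_1^1h_\eta^{(m)}(z;-z)$ all arguments but one equal $z$, and in $B_1^2h_\eta^{(m)}(z;-z)$ all but one equal $-z$. We move these to the origin by \eqref{shift}, and apply Taylor's formula:
\begin{align*}
\beta_j&=e^{-i\eta\cdot z}g_\eta(0;-2z)-e^{i\eta\cdot z}g_\eta(2z;0)\\
&=-2\Big[i\eta\cdot z+z\cdot(\nabla_y+\nabla_{y'})+(z\cdot\nabla_y)^2-(z\cdot\nabla_{y'})^2\Big]g_\eta(0;0)+o(\varepsilon^2).
\end{align*}
Inserting \eqref{two} and $2(1-\frac1m)=\frac pm$, we obtain
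\begin{equation}\label{source}
\lim_{\varepsilon\to0}\frac1{\varepsilon^2}\sum_{j=1}^d\beta_j=\frac im\big(2s^2P'-dp\,c\,sP\big).
\end{equation}
By (R2), the convergence is dominated by a locally integrable function of $t$.

\step{The second moment.}
Every probability measure $\sigma$ on $\R$ satisfies
$$
\int d\sigma(\lambda)\,\lambda^2=\lim_{\varepsilon\to0}\frac2{\varepsilon^2}\int d\sigma(\lambda)\,(1-\cos\varepsilon\lambda)\ \in\ [0,\infty],
$$
by Fatou's lemma and $2(1-\cos\theta)\leq\theta^2$. Applied to the spectral measures of the $J_j$ in the state $\gamma^{(1)}$, this gives $\Tr(|J|^2\gamma^{(1)})=\lim 2\varepsilon^{-2}\sum_j(1-\operatorname{Re}\chi_j)$. Hence \eqref{transport} and \eqref{source} yield
$$
\Tr\big(|J(t)|^2\gamma^{(1)}(t)\big)=\Tr\big(|J(0)|^2\gamma^{(1)}(0)\big)+\frac{2\mu}{m}\int_0^t d\tau\,\big(dp\,c\,sP-2s^2P'\big).
$$
Since $s^2P'=(s^2P)'+2c\,sP$, this is \eqref{main}.
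\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-energy}]
For $a=1$ and $c=0$ we have $Q=8E_1$, so $E_1$ is constant. (It is finite by Lemma \ref{lem-trace} below.) By symmetry, the $k$ summands of $E_k$ are equal. By admissibility, the trace over the particles $2,\dots,k$ turns the first of them into $E_1$. Thus $E_k=kE_1$.
\end{proof}

\section{Glassey's inequality and blowup in finite time}
\label{sec-blowup}

The kinetic energy is a trace, while $\Av_{H^1}$ is defined through Hilbert-Schmidt norms. For a fixed $k$ the latter do not control the former, so the comparison at the end of \cite[Section~6]{cpt} has to be replaced. The following lemma does this by passing to large $k$.

\begin{lemma}\label{lem-trace}
If $\Gamma\in\cH_\xi^\alpha$ is admissible, then $\Tr(S^{(k,\alpha)}\gamma^{(k)})\leq\Av_{H^\alpha}(\Gamma)^k$ for all $k$. In particular, $1+K\leq\Av_{H^1}(\Gamma)$.
\end{lemma}

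\begin{proof}
Let $\Pi$ be the projection onto the span of the first $n$ Hermite functions on $\R^d$, and let $A:=\langle\nabla\rangle^\alpha\Pi\langle\nabla\rangle^\alpha$. This operator is bounded and nonnegative. Put $a_k:=\Tr(A^{\otimes k}\gamma^{(k)})$ and $a_0:=1$.

Let $A_j$ denote $A$ acting on the $j$-th particle, and consider the commuting operators
$$
W=A_1\cdots A_{k-1},\qquad Y=\frac1N(A_k+\dots+A_{k+N-1}).
$$
Their expectations in the state $\gamma^{(k+N-1)}$ satisfy $\langle WY\rangle^2\leq\langle W\rangle\langle WY^2\rangle$. By symmetry and admissibility, this becomes $a_k^2\leq a_{k-1}a_{k+1}$ as $N\to\infty$. Therefore $a_k^{1/k}$ is nondecreasing.

In $a_\ell=\Tr(\Pi^{\otimes\ell}S^{(\ell,\alpha)}\gamma^{(\ell)})$ we may replace $\Pi^{\otimes\ell}$ by the projection onto the symmetric tensors in its range. This projection has rank at most $(\ell+1)^n$. Hence, for $\ell\geq k$,
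$$
a_k^{1/k}\leq a_\ell^{1/\ell}\leq\Big((\ell+1)^{n/2}\,\|\gamma^{(\ell)}\|_{H^\alpha}\Big)^{1/\ell}.
$$
We let $\ell\to\infty$, and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Fix $T<T^*$ and apply Proposition \ref{prop-main} with $a=T$ and $c=1$. Since $\mu=-1$, $dp\geq4$, and $sP\geq0$ on $[0,T]$,
\begin{align*}
V(T)=Q(T)\leq Q(0)&=\Tr\big(|x-2iT\nabla|^2\gamma^{(1)}(0)\big)-\frac4mT^2P(0)\\
&=V(0)+bT+8E_1(\Gamma(0))\,T^2 ,
\end{align*}
where the coefficient of the cross term obeys $|b|\leq4\sqrt{V(0)K(0)}<\infty$. On the other hand, Heisenberg's inequality and Lemma \ref{lem-trace} give
$$
\frac{d^2}4\leq V(T)K(T)\leq V(T)\,\Av_{H^1}(\Gamma(T)).
$$
This proves \eqref{glassey}. Its right hand side is negative for large times, so $T^*<\infty$. Part (b) now follows from the blowup alternative in Proposition \ref{prop-local}.
\end{proof}

\appendix

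\section{Local theory and regularity}

We prove Proposition \ref{prop-local} from the following published results, none of which involves the energy or the variance.
\begin{itemize}
\item[(F1)] The quantum de Finetti theorem \cite{st,humo}. For every admissible $\Gamma$ there is a Borel probability measure $\nu$ on the unit sphere of $L^2(\R^d)$ such that $\gamma^{(k)}=\int d\nu(\phi)\,(|\phi\rangle\langle\phi|)^{\otimes k}$ for all $k$.
\item[(F2)] Conditional uniqueness \cite{klma}, \cite[Theorem 2.1]{chpa}. Let $\alpha\in\alphaset(d,p)$. Two solutions of \eqref{GP} in $L^\infty_{[0,T]}\cH_\xi^\alpha$ with the same data coincide if $(B\gamma^{(k+\frac p2)})_{k\in\N}\in L^1_{[0,T]}\cH_\xi^\alpha$ for both.
\item[(F3)] The Strichartz estimate $\|e^{it\Delta}\phi\|_{L^q_tL^r_x}\lesssim\|\phi\|_{L^2}$ for $\frac2q+\frac dr=\frac d2$, $q>2$, $r\geq2$, and the product estimate $\|uv\|_{H^\alpha}\lesssim\|u\|_{H^\alpha}\|v\|_{L^\infty}+\|u\|_{L^\infty}\|v\|_{H^\alpha}$; see \cite{ta}.
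\end{itemize}
The use of mixtures below follows \cite{chps1,chps2}. For uniqueness without a space-time bound in trace norm spaces, see \cite{esy,chps1,amliro}. Here we deduce it from (F2) by averaging over translations once more.

Suppose that $\Av_{H^\alpha}(\Gamma)\leq R$. Lemma \ref{lem-trace} gives
$$
\|\gamma^{(k)}\|_{H^\alpha}\leq\int d\nu(\phi)\,\|\phi\|_{H^\alpha}^{2k}\leq R^k\qquad\text{for all }k,
$$
so $\|\phi\|_{H^\alpha}^2\leq R$ for $\nu$-almost every $\phi$. For $\alpha\in\alphaset(d,p)$ we have $H^\alpha\subset L^r$ for $2\leq r\leq2p$. Consequently $B\gamma^{(k+\frac p2)}$ is the $\nu$-average of a signed sum of $2k$ tensor products. Each of them is obtained from $(|\phi\rangle\langle\phi|)^{\otimes k}$ by replacing one of its $2k$ factors $\phi$ by $f:=|\phi|^p\phi$.

\step{Uniqueness.}
The Fourier transform of $f$ is a convolution of $p+1$ factors. We put the weight on the factor of highest frequency and use the Cauchy-Schwarz inequality. With $\widehat\psi=|\widehat\phi|$, this gives
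\begin{equation}\label{fhat}
\sup_v\,\langle v\rangle^\alpha|\widehat f(v)|\lesssim\|\phi\|_{H^\alpha}\|\psi\|_{L^{2p}}^p\lesssim\|\phi\|_{H^\alpha}^{p+1}.
\end{equation}
Let $w$ be a Gaussian probability density on $\R^d$. If $\Gamma(t)$ is an $H^\alpha$-solution, then so is the sequence $\gamma_w^{(k)}(t,\uy):=\int dx\,w(x)\gamma^{(k)}(t,\uy+x)$. This averaging multiplies the Fourier transform of a kernel by a Gaussian in the sum of its $2k$ frequencies. To estimate the $H^\alpha$ norm of an averaged tensor product, we integrate first over the frequency of $f$, using \eqref{fhat} and the square integrability of the Gaussian. We obtain
$$
\|B\gamma_w^{(k+\frac p2)}(t)\|_{H^\alpha}\leq Ck\,R^{k+\frac p2}
\qquad\text{whenever }\Av_{H^\alpha}(\Gamma(t))\leq R .
$$
Thus (F2) applies, for small $\xi$, to the averages of two solutions with the same data. Since a Gaussian has no zeros, the solutions themselves agree.

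\step{Existence and the blowup alternative.}
For $\tau\leq1$ let $X:=C([0,\tau];H^\alpha)\cap L^{p+1}([0,\tau];C_0(\R^d))$. Then $\|e^{it\Delta}\phi\|_X\lesssim\|\phi\|_{H^\alpha}$. For $d=1$ this is Sobolev's inequality. For $d\geq2$ it follows from (F3) with $q=p+1$ and Sobolev's inequality, because $\frac dr=\frac d2-\frac2{p+1}<\alpha$. By the product estimate,
$$
\|u_0\cdots u_p\|_{L^1_tH^\alpha}\lesssim\tau^{\frac1{p+1}}\prod_{j=0}^p\|u_j\|_X .
$$
For $\|\phi\|_{H^\alpha}^2\leq R$, the contraction principle therefore gives a solution $u_\phi\in X$ of $i\partial_tu=-\Delta u+\mu|u|^pu$, $u(0)=\phi$, with $\tau=\tau(R)$. The map $\phi\mapsto u_\phi\in X$ is bounded and Lipschitz. Pairing the equation with $u_\phi$ shows that $\|u_\phi(t)\|_{L^2}$ is constant.

If $\Av_{H^\alpha}(\Gamma_0)\leq R$ and $\nu$ represents $\Gamma_0$, it follows that
\begin{equation}\label{mixture}
\gamma^{(k)}(t)=\int d\nu(\phi)\,\big(|u_\phi(t)\rangle\langle u_\phi(t)|\big)^{\otimes k}
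\end{equation}
is an $H^\alpha$-solution on $[0,\tau(R)]$. By uniqueness, there is a unique maximal solution. For this solution, $\Av_{H^\alpha}(\Gamma(t))\leq R$ implies $T^*\geq t+\tau(R)$, which is the blowup alternative.

\step{Regularity.}
By uniqueness, every $H^\alpha$-solution has the form \eqref{mixture} locally in time. By Fubini's theorem and dominated convergence, it suffices to check (R1) and (R2) for one factorized solution $u$, with bounds depending only on $\|u\|_X$.

In that case $\gamma^{(k)}(\uy+\cdot\,)$ is a product of $2k$ translates of $u$ and $\overline u$. By H\"older's inequality and the continuity of translations,
$$
\|\gamma^{(m)}\|_{\cC}\leq\|u\|_{L^{p+2}}^{p+2}\lesssim\|u\|_{H^\alpha}^{p+2},
\qquad
\|\gamma^{(p+1)}\|_{\cC}\leq\|u\|_{L^\infty}^p\|u\|_{L^{p+2}}^{p+2}.
$$
This gives (R1). In a derivative of $h_\eta^{(m)}$ of order at most two, an integration by parts in $x$ ensures that no factor is differentiated twice. We place two factors, including the differentiated ones, in $L^2$, and the other $p$ in $C_0$. This proves continuity in $(\eta,\uy)$ and, for $|\eta|\leq1$, the bound $C\|u(t)\|_{H^1}^2\|u(t)\|_{L^\infty}^p$, which is integrable in $t$. Hence (R2) holds. \qed

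\end{document}
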